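# Finite-Sample Autocorrelation Robust Inference Under Arbitrary Nonstationarity and Unbounded Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct tests for the mean of a time series that control size at every sample size. The errors follow an autoregression of finite or infinite order with symmetric unimodal innovations. Its coefficients and volatilities may change arbitrarily from one date to the next, unit and explosive roots are allowed, and no coefficient is estimated. For general mixing arrays the tests are asymptotically equivalent to the infeasible test that knows the long-run variance. In the first-order case we also obtain a long-run variance estimator that has no bandwidth and is never biased downward. When the coefficients lie in $[0,1]$, we obtain a test with monotonic power and a finite-sample confidence set of asymptotically oracle length, including near a unit root. No scale invariant test has monotonic power if the coefficients may exceed one.

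## 1 Introduction

Heteroskedasticity and autocorrelation robust (HAR) tests divide a sample sum by an estimate of its standard deviation. This is usually a kernel estimate of the long-run variance (LRV), as in Newey and West (1987) and Andrews (1991). Such tests over-reject when the data are persistent. The two standard remedies are prewhitening (Andrews and Monahan, 1992) and fixed-$b$ critical values (Kiefer, Vogelsang and Bunzel, 2000).

Neither remedy gives a guarantee. Conventional tests on an intercept have size one when AR(1) errors may approach a unit root (Preinerstorfer and Pötscher, 2016), and fixed-$b$ limits are not pivotal under nonstationarity (Casini, 2024). Existing procedures that do allow unbounded persistence rely on constant coefficients (Dufour, 1990; Dufour and Torrès, 2000; Müller, 2014). Tests based on block means allow heterogeneity but assume that the blocks are asymptotically independent (Ibragimov and Müller, 2010; Canay, Romano and Shaikh, 2017).

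Casini and Perron (2024) asked for one procedure that tolerates nonstationarity, has accurate size under strong dependence, and keeps its power when the mean varies under the alternative. They prewhiten with a locally estimated autoregression. Their theory is asymptotic and assumes summable autocovariances, and their evidence on size under strong dependence comes from simulations.

We show that these aims can be met with a finite-sample guarantee, even when the autoregression varies too erratically to be estimated. Our tests have the following properties.

(i) Their level holds for every $T$, with no smoothness in time, no moment condition and no bound on persistence (Theorems 3.1 and 3.2).

(ii) They are asymptotically equivalent to the test that knows the LRV, including for mixing errors that are neither autoregressive nor symmetric (Theorem 4.1).

(iii) In the stable first-order case, one test has both properties and also has power tending to one against shifts in the mean, however large (Theorem 5.1).

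We know of no earlier test with properties (i) and (ii).

The idea is to locate breaks in the dependence. On an enlarged probability space, the error process has hidden dates, called cuts, at which the sign of its entire future can be reversed without changing its law. The cuts are not observed, but the path certifies some of them. For example, in a first-order model with nonnegative coefficients every sign change is a cut. We run a block sign-flip test and guard against every position that a cut could occupy near each block boundary. Under weak dependence this correction is negligible. Under strong dependence it grows automatically.

The closest statistical proposal is the reflection test of Toulis (2019, Section 6.2 of an early version). It flips clusters of time-varying AR(1) errors whose endpoints are treated as zeros of the process. That argument is approximate in discrete time, where the process does not hit zero. Our cuts adapt two constructions from probability. One is the cluster coupling of Edwards and Sokal (1988) and Wolff (1989), which Cohen-Alloro and Peled (2020) develop for Markov chains. The other is the random-memory decomposition of Kalikow (1990) and Comets, Fernández and Ferrari (2002). Regeneration has also been used for asymptotic inference on homogeneous chains (Bertail and Clémençon, 2006). What is new is the certification of cuts when the transition law is unknown and changes at every date, and the resulting size and power theory.

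Section 2 defines the model and the tests. Section 3 gives the finite-sample results, Section 4 treats general mixing arrays, and Section 5 studies nonstationary alternatives. Section 6 concludes. All proofs are in the supplemental material that follows the references.

## 2 The Statistical Environment

We observe $y_t=\mu_t+V_t$ for $t=1,\dots,T$, with $T\ge2$, and test $H_0:\mu_t=0$ for all $t$ at level $\alpha\in(0,1)$. Put
$$S(k)=\sum_{t<k}y_t,\qquad S=S(T+1).$$
When variances exist, let $v_T=\mathrm{Var}(\sum_tV_t)$ and $J_T=v_T/T$. Let $\bar\Phi$ be the standard normal upper tail and define $z$ by $2\bar\Phi(z)=\alpha$. The *oracle test* rejects when $|S|>z\sqrt{v_T}$.

**Assumption 2.1.** There is a random element $\xi$ such that
$$V_t=\sum_{j=1}^{t-1}a_{t,j}V_{t-j}+e_t ,$$
where, given $\xi$ and $V_1,\dots,V_{t-1}$, the innovation $e_t$ has density $v\mapsto f_t(|v|)$ with $f_t$ nonincreasing. The coefficients $a_{t,j}$ and the function $f_t$ are measurable functions of $(\xi,|V_1|,\dots,|V_{t-1}|)$.

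The element $\xi$ can carry breaks, regimes, stochastic volatility and exogenous regressors. We consider three classes of processes that satisfy Assumption 2.1.

- $\mathbf P_1$: $a_{t,1}\ge0$ and $a_{t,j}=0$ for $j\ge2$. The stable subclass $\mathbf P_1^{s}$ also has $a_{t,1}\le1$.
- $\mathbf P_{p,A}$: $a_{t,j}=0$ for $j>p$ and $\sum_j|a_{t,j}|\le A$, where $a_{t,j}$ and $f_t$ depend on $\xi$ but not on past values.
- $\mathbf P_\infty$: $|a_{t,j}|\le A_j$, and the conditional law of $e_t$ is a mixture of $N(0,\sigma^2)$ laws with $\sigma\ge\underline\sigma>0$.

The user chooses $(p,A)$ or $(\{A_j\},\underline\sigma)$. The class $\mathbf P_1$ involves no constants.

All three classes allow unit roots and arbitrary time variation. The choice $A=2^p-1$ admits every sequence of AR($p$) polynomials with no root inside the unit circle. The class $\mathbf P_\infty$ is nonparametric. For instance, take $V_t=a_tV_{t-1}+e_t+\theta_te_{t-1}$ with zero initial values, $|a_t|\le A$, $|\theta_t|\le\theta<1$ and independent $e_t\sim N(0,\sigma_t^2)$, $\sigma_t\ge\underline\sigma$. This process lies in $\mathbf P_\infty$ with $A_j=(A+\theta)\theta^{j-1}$.

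### 2.1 The Certified Sign-Flip Test

**Step 1 (blocks).** Choose $2\le B\le T$ and put $\tau_j=1+\lfloor jT/B\rfloor$ for $j=0,\dots,B$.

**Step 2 (windows).** For $1\le j<B$ let $\mathcal W_j=\{\tau_j,\dots,\bar\tau_j\}$. The endpoint $\bar\tau_j$ is given by one of the following rules, and equals $T+1$ if the required date does not exist.

(a) For $\mathbf P_1$, it is the first $t\ge\tau_j$ with $y_{t-1}y_t\le0$.

(b) For $\mathbf P_{p,A}$, set $y_t=0$ for $t\le0$. Say that a *burst* starts at $\tau\le T-p+1$ if
$$|y_t|>3A\max_{1\le i\le p}|y_{t-i}|\qquad\text{for }t=\tau,\dots,\tau+p-1 .$$
Fix an integer $L\ge1$. Then $\bar\tau_j$ is the $L$-th date among $\tau_j,\tau_j+p,\tau_j+2p,\dots$ at which a burst starts.

(c) For $\mathbf P_\infty$, draw independent uniforms $U_1,\dots,U_T$ on $(0,1)$ and put
$$\bar M_{t,d}=\sum_{i=d+1}^{t-1}A_i|y_{t-i}|,\qquad W_{t,d}=2\bar M_{t,d}\,(|y_t|+\bar M_{t,0})/\underline\sigma^2 .$$
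Then $\bar\tau_j$ is the first $\tau\ge\tau_j$ such that $U_t\le\exp(-W_{t,t-\tau})$ for all $\tau\le t\le T$.

**Step 3 ($p$-value).** For $\varepsilon\in\{-1,1\}^B$ and $\kappa\in\prod_{j<B}\mathcal W_j$, with $\kappa_0=1$ and $\kappa_B=T+1$, define
$$S(\varepsilon,\kappa)=\sum_{j=1}^B\varepsilon_j\{S(\kappa_j)-S(\kappa_{j-1})\},\qquad 
\widehat\pi=2^{-B}\,\#\Big\{\varepsilon:\ \max_\kappa|S(\varepsilon,\kappa)|\ge|S|\Big\}.$$
The test rejects when $\widehat\pi\le\alpha$.

The maximum is easy to compute, because
$$S(\varepsilon,\kappa)=\varepsilon_BS+\sum_{j<B}(\varepsilon_j-\varepsilon_{j+1})S(\kappa_j).\tag{2.1}$$
Only the largest and smallest partial sums in each window are needed.

### 2.2 An LRV Estimator Without a Bandwidth

Split the sample just before every $t$ with $y_{t-1}y_t\le0$, and call the resulting intervals *runs*. Define
$$\widehat J_T=\frac1T\sum_{\text{runs }I}\Big(\sum_{t\in I}y_t\Big)^2 .$$
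This is a cluster variance estimator whose clusters are the excursions of the series.

## 3 Finite-Sample Results Under the Null Hypothesis

**Theorem 3.1.** *Suppose $H_0$ holds. For every $T$, $B$ and $\alpha$:*

*(i) $\mathbb P(\widehat\pi\le\alpha)\le\alpha$ on $\mathbf P_1$ with windows (a), and on $\mathbf P_\infty$ with windows (c);*

*(ii) $\mathbb P(\widehat\pi\le\alpha)\le\alpha+B(1-2^{-p})^L$ on $\mathbf P_{p,A}$ with windows (b).*

The extra term in (ii) is known, so it can be subtracted from the nominal level.

**Theorem 3.2.** *Suppose $H_0$ holds and $V\in\mathbf P_1$. For every $T$ and $x>0$,*
$$\mathbb P\Big(|S|\ge x\sqrt{T\widehat J_T}\Big)\le\min\{2e^{-x^2/2},\ 6.36\,\bar\Phi(x)\}.$$
*If the $V_t$ have finite variances, then $\mathbb E\widehat J_T\ge J_T$.*

Thus the ordinary $t$-ratio based on $\widehat J_T$, with critical value 2.42, is a valid 5% test throughout $\mathbf P_1$. It needs no tuning, but it is conservative. For i.i.d. $N(0,1)$ data a run has geometric length with mean 2 and expected squared sum $2+8/\pi$, so $\widehat J_T\to1+4/\pi$. The test of Section 2.1 avoids this asymptotic loss.

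Theorem 3.1 extends to a regression with errors $V_t$ whose regressors are part of $\xi$. Compute the windows from the residuals at a hypothesized coefficient vector, and weight the terms of $S(k)$ by any functions of the regressors. The proof is unchanged, so inversion gives finite-sample confidence sets for the coefficient vector.

Some restrictions are unavoidable. Without a condition such as symmetry there is no useful finite-sample test of a mean, even for i.i.d. data (Bahadur and Savage, 1956). The dynamics must also be restricted. The law $N(0,I+s^2\mathbf 1\mathbf 1')$ is a limit of stationary Gaussian ARMA(1,1) laws. A test valid for all of these has average power at most $\alpha$ against white noise with a constant $N(0,s^2)$ mean.

## 4 Extension to General Mixing Arrays

We now drop Assumption 2.1. The errors form a triangular array with a memory length $m=m_T\in\mathbb N$, and $N=T/m$ is the effective sample size. Ordinary weak dependence is the case $m=1$. The letters $c$ and $C$ denote positive constants that do not depend on $t$ or $T$.

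**Assumption 4.1.** $N\to\infty$ and:

(i) $\mathbb EV_t=0$, $\mathbb EV_t^2\ge c$ and $\mathbb EV_t^8\le C$;

(ii) the strong mixing coefficients satisfy $\alpha_{\rm mix}(k)\le Ce^{-ck/m}$;

(iii) $v_T\ge cTm$.

Windows (a) and (b) are scale invariant, so for them the scale in (i) is only a normalization.

**Example 4.1.** Let $V_1$ be centered normal with variance in $[c,C]$, and let $V_t=a_tV_{t-1}+\sigma_tZ_t$ with independent standard normal $Z_t$. Suppose $a_t\ge0$ and that $m(1-a_t)$ and $m\sigma_t^2$ lie in $[c,C]$. Apart from these bounds, $a_t$ and $\sigma_t$ are arbitrary constants. If $T/m\to\infty$, Assumption 4.1 holds. The root approaches one when $m\to\infty$.

**Theorem 4.1.** *Suppose Assumption 4.1 holds, $B\to\infty$ and $B(\log N)^5=o(\sqrt N)$. Use one of the following:*

- *windows (a), with any $m$;*
- *windows (b), with $m=1$, fixed $(p,A)$ and $L=\lceil2^p\log T\rceil$, where any $2p$ consecutive errors have a joint density of at least $c$ on $[-c,c]^{2p}$;*
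- *windows (c), with $m=1$, fixed $\underline\sigma$ and $A_j\le C\theta^j$ for some $\theta<1$.*

*If $\max_t|\mu_t|=O(N^{-1/2})$, then*
$$\widehat\pi-2\bar\Phi\big(|S|/\sqrt{v_T}\big)\overset{\mathbb P}{\to}0,\qquad \Big(S-\sum_t\mu_t\Big)\Big/\sqrt{v_T}\Rightarrow N(0,1).\tag{4.1}$$
*Hence the test and the oracle test agree with probability tending to one. For windows (a) there is also a $\delta_0>0$ such that the first convergence holds uniformly over constant means $\mu_t\equiv\delta$ with $|\delta|\le\delta_0$.*

The finite-sample guarantee therefore costs no local power, against constant or time-varying means. The number of blocks need not be matched to the persistence. For example, $B=\lceil\log T\rceil$ works whenever $N\ge(\log T)^3$.

## 5 Power Against Nonstationary Alternatives

A very large mean eliminates sign changes, so the test above can lose power far from the null. This is a form of the non-monotonic power problem studied by Casini and Perron (2024). Stability provides a remedy: a process in $\mathbf P_1^s$ cannot fluctuate for long in a narrow band away from zero.

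Let
$$\Lambda=\max\{(\log T)^4,\ \log(8T^2/\alpha)\},\qquad \eta=4T^2e^{-\Lambda}\le\alpha/2 .$$
The test $\varphi^*$ uses windows (a) and rejects if at least one of the following holds:

(R1) $\widehat\pi\le\alpha-\eta$;

(R2) $S^2>2\Lambda T\widehat J_T$;

(R3) for some $s<t$ in the same run,
$$\sum_{r=s+1}^t(y_r-y_{r-1})^2>160\Lambda\Big(\max_{s\le r\le t}y_r-\min_{s\le r\le t}y_r\Big)^2 .$$

Let $\mathcal C$ be the set of $\mu_0$ for which $\varphi^*$ accepts the data $y_t-\mu_0$.

**Assumption 5.1.** (i) $\mathbb P\big(\sum_{r=t+1}^{t+m}(V_r-V_{r-1})^2\ge c\big)\ge c$ for all $t\le T-m$. (ii) $R_T\ge1$ is a sequence with $\mathbb P(\max_t|V_t|>R_T)\to0$.

Example 4.1 satisfies this assumption with $R_T=C\sqrt{\log T}$.

**Theorem 5.1.** *(i) For every $T$, the test $\varphi^*$ has level $\alpha$ on $\mathbf P_1^s$. If $\mu_t\equiv\mu$, then $\mathbb P(\mu\in\mathcal C)\ge1-\alpha$ on that class.*

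*In the remaining parts, suppose Assumption 4.1 holds and $B$ is as in Theorem 4.1.*

*(ii) If $m=1$ and $\max_t|\mu_t|=O(T^{-1/2})$, then $\varphi^*$ agrees with the oracle test with probability tending to one.*

*(iii) Under Assumption 5.1, with probability tending to one, $\varphi^*$ rejects simultaneously for all step functions $\mu_t$ whose steps have length at least $mR_T^2(\log T)^9$ and which satisfy*
$$\Big|\sum_t\mu_t\Big|\ge R_T^2(\log T)^7\sqrt{Tm}.$$

*(iv) Suppose Assumption 5.1 holds, $\mu_t\equiv\mu$ and $N/\{R_T^4(\log T)^{14}\}\to\infty$. For each $\gamma>0$, with probability tending to one,*
$$\mathcal C\subset\big[\bar y-(z+\gamma)\sqrt{v_T}/T,\ \ \bar y+(z+\gamma)\sqrt{v_T}/T\big],\qquad \bar y=S/T .$$

Part (iii) puts no upper bound on the heights of the steps. This is the sense in which power is monotonic. For light-tailed errors, the threshold is within a power of $\log T$ of what the oracle test needs. It covers shifts lasting $T^{1/2+\zeta}$ periods, the duration considered in Theorem 5.1 of Casini and Perron (2024).

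In Example 4.1, parts (i) and (iv) give finite-sample coverage and asymptotically oracle length whenever $T/m\ge(\log T)^{17}$. Coverage continues to hold all the way to a unit root.

The stability restriction cannot be relaxed. Call a test *scale invariant* if $\varphi(by)=\varphi(y)$ for all $b\ne0$, as is the case for $\varphi^*$.

**Theorem 5.2.** *Let $\mathcal A$ be an open interval. Suppose a scale invariant test $\varphi$ has level $\alpha$ for all first-order processes satisfying Assumption 2.1 with $a_{t,1}\in\mathcal A$. Then $\varphi\le\alpha$ almost everywhere on*
$$\{y:\ y_t/y_{t-1}\in\mathcal A\text{ for all }t\ge2\}.$$
*In particular, let $V$ have a density. If $1\in\mathcal A$, then $\limsup_{|\delta|\to\infty}\mathbb E\varphi(\delta\mathbf 1+V)\le\alpha$ for every $T$. If $\mathcal A=\mathbb R$, the power never exceeds $\alpha$.*

## 6 Conclusions

HAR inference on a mean does not require a bound on persistence, constant parameters, or parameters that vary smoothly enough to be estimated. Within broad autoregressive classes, the path itself shows where its dependence can be broken. This gives finite-sample size control with no asymptotic loss of local power.

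The results have limits. The finite-sample statements need symmetric unimodal innovations. Efficiency near a unit root and monotonic power are proved only for the first-order windows. The constants in (R2) and (R3) are large, so those rules establish what is attainable and are not tuned for small samples. We report no simulations.

## References

Andrews, D.W.K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. *Econometrica* 59, 817–858.

Andrews, D.W.K., Monahan, J.C. (1992). An improved heteroskedasticity and autocorrelation consistent covariance matrix estimator. *Econometrica* 60, 953–966.

Bahadur, R.R., Savage, L.J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27.

Bentkus, V., Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. *Bernoulli* 21, 1231–1237.

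Bertail, P., Clémençon, S. (2006). Regenerative block bootstrap for Markov chains. *Bernoulli* 12.

Canay, I.A., Romano, J.P., Shaikh, A.M. (2017). Randomization tests under an approximate symmetry assumption. *Econometrica* 85.

Casini, A. (2024). The fixed-$b$ limiting distribution and the ERP of HAR tests under nonstationarity. *J. Econometrics* 238, 105625.

Casini, A., Perron, P. (2024). Prewhitened long-run variance estimation robust to nonstationarity. arXiv:2103.02235.

Cohen-Alloro, O., Peled, R. (2020). Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms. *Ann. Appl. Probab.* 30.

Comets, F., Fernández, R., Ferrari, P.A. (2002). Processes with long memory: regenerative construction and perfect simulation. *Ann. Appl. Probab.* 12.

de la Peña, V.H. (1999). A general class of exponential inequalities for martingales and ratios. *Ann. Probab.* 27.

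Dufour, J.-M. (1990). Exact tests and confidence sets in linear regressions with autocorrelated errors. *Econometrica* 58, 475–494.

Dufour, J.-M., Torrès, O. (2000). Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. *J. Econometrics* 99, 255–289.

Edwards, R.G., Sokal, A.D. (1988). Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* 38.

Ibragimov, R., Müller, U.K. (2010). $t$-statistic based correlation and heterogeneity robust inference. *J. Bus. Econom. Statist.* 28.

Kalikow, S. (1990). Random Markov processes and uniform martingales. *Israel J. Math.* 71.

Kiefer, N.M., Vogelsang, T.J., Bunzel, H. (2000). Simple robust testing of regression hypotheses. *Econometrica* 68.

Lehmann, E.L., Romano, J.P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer.

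Müller, U.K. (2014). HAC corrections for strongly autocorrelated time series. *J. Bus. Econom. Statist.* 32.

Newey, W.K., West, K.D. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. *Econometrica* 55, 703–708.

Preinerstorfer, D., Pötscher, B.M. (2016). On size and power of heteroskedasticity and autocorrelation robust tests. *Econometric Theory* 32.

Toulis, P. (2019). arXiv:1908.04218. Later versions are titled "Asymptotic validity and finite-sample properties of approximate randomization tests."

Wolff, U. (1989). Collective Monte Carlo updating for spin systems. *Phys. Rev. Lett.* 62.

# Supplemental Material

## S.A Preliminaries

We use the following known results.

1. *Randomization* (Lehmann and Romano, 2005, Section 15.2). If the law of $Z\in\mathbb R^B$ is invariant under coordinate sign changes, then $\pi^*=2^{-B}\#\{\varepsilon:|\sum\varepsilon_jZ_j|\ge|\sum Z_j|\}$ satisfies $\mathbb P(\pi^*\le\alpha)\le\alpha$.
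2. *Rademacher tails.* For independent fair signs and $\sum w_i^2=1$, the probability $\mathbb P(\sum\varepsilon_iw_i\ge x)$, $x>0$, is at most $e^{-x^2/2}$ (Hoeffding) and at most $3.18\,\bar\Phi(x)$ (Bentkus and Dzindzalieta, 2015).
3. *Khinchine's theorem.* A symmetric unimodal density is a mixture of uniform densities on intervals $[-s,s]$.
4. *Davydov's inequality.* If $X$ and $Y$ depend on dates separated by $k$, then $|\mathrm{Cov}(X,Y)|\le C\alpha_{\rm mix}(k)^{1/2}\|X\|_a\|Y\|_b$ whenever $1/a+1/b=1/2$.
5. *The Volkonskii–Rozanov inequality.* If $|X_i|\le1$ and $X_1,\dots,X_n$ depend on successive intervals separated by $k$, then $|\mathbb E\prod X_i-\prod\mathbb EX_i|\le16n\,\alpha_{\rm mix}(k)$.

We now construct the cuts under Assumption 2.1. Let $U_1,\dots,U_T$ be independent uniforms, independent of $(\xi,V)$. For windows (c) they are the variables drawn in Step 2. For $0\le d\le t-1$ put
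$$M_{t,d}=\sum_{j>d}|a_{t,j}V_{t-j}|,\qquad q_{t,d}(v)=f_t\Big(\Big|v-\sum_{j\le d}a_{t,j}V_{t-j}\Big|+M_{t,d}\Big),$$
and set $q_{t,-1}=0$. By the triangle inequality, $q_{t,d}$ is nondecreasing in $d$. The last term, $q_t:=q_{t,t-1}$, is the conditional density of $V_t$. Define the *depth*
$$D_t=\min\{d\ge0:\ U_t\,q_t(V_t)\le q_{t,d}(V_t)\}.$$
A date $\tau\in\{1,\dots,T+1\}$ is a *cut* if $D_t\le t-\tau$ for all $\tau\le t\le T$. The dates $1$ and $T+1$ are always cuts. A *segment* is an interval $[\tau,\tau')$ between consecutive cuts.

**Lemma S.A.1.** *Conditionally on $\xi$ and $D=(D_1,\dots,D_T)$, the law of $V$ is invariant under a change of sign on any collection of segments.*

*Proof.* Given $(\xi,V)$, the depths are independent and $\mathbb P(D_t\le d\mid\xi,V)=q_{t,d}(V_t)/q_t(V_t)$. Given $\xi$, the joint density of $(V,D)$ is therefore
$$\prod_{t=1}^T\{q_{t,D_t}(V_t)-q_{t,D_t-1}(V_t)\}.$$
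The $t$-th factor depends only on $|V_1|,\dots,|V_t|$ and on $V_{t-D_t},\dots,V_t$. It is unchanged if the latter variables all change sign together.

Let $\tau$ be a cut, and reverse the sign of $V_t$ for all $t\ge\tau$. Factors with $t<\tau$ are unaffected. Factors with $t\ge\tau$ are unchanged because $t-D_t\ge\tau$. These reversals preserve Lebesgue measure and generate all sign changes of segments. $\square$

## S.B Proofs of the Results in Section 3

Throughout this section $y=V$.

**Lemma S.B.1.** *On $\mathbf P_1$, every $t$ with $V_{t-1}V_t\le0$ is a cut. On $\mathbf P_\infty$, the endpoint of each window (c) is a cut. On $\mathbf P_{p,A}$, after enlarging $\xi$, each window (b) contains a cut with probability at least $1-(1-2^{-p})^L$.*

*Proof.* **The class $\mathbf P_1$.** All depths are at most one. If $V_{t-1}V_t\le0$, then $|V_t-a_{t,1}V_{t-1}|=|V_t|+|a_{t,1}V_{t-1}|$ because $a_{t,1}\ge0$. Thus $q_{t,0}(V_t)=q_t(V_t)$ and $D_t=0$, so $t$ is a cut.

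**The class $\mathbf P_\infty$.** Write $q_t(V_t)=f_t(x)$ and $q_{t,d}(V_t)=f_t(x')$, where
$$x=|e_t|,\qquad x'=\Big|V_t-\sum_{j\le d}a_{t,j}V_{t-j}\Big|+M_{t,d}.$$
Then $0\le x'-x\le2\bar M_{t,d}$ and $x'\le|V_t|+\bar M_{t,0}$. Each normal density in the mixture has standard deviation at least $\underline\sigma$. Hence
$$\frac{f_t(x')}{f_t(x)}\ge\exp\Big(-\frac{x'^2-x^2}{2\underline\sigma^2}\Big)\ge\exp(-W_{t,d}).$$
So $U_t\le\exp(-W_{t,d})$ implies $D_t\le d$. Take $d=t-\bar\tau_j$ for each $t\ge\bar\tau_j$.

**The class $\mathbf P_{p,A}$.** Given $\xi$, the innovations are independent. By Khinchine's theorem we may add variables $s_1,\dots,s_T$ to $\xi$ so that, given the enlarged $\xi$, the $e_t$ are independent and uniform on $[-s_t,s_t]$. Assumption 2.1 still holds, and we define the depths in this representation.

Let $\mathcal F_t$ be generated by $\xi$ and $(V_r,U_r)_{r\le t}$. Then
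$$\mathbb P(D_t\le d\mid\mathcal F_{t-1})=\int q_{t,d}(v)\,dv=(1-M_{t,d}/s_t)_+ .$$
Fix $\tau\le T-p+1$. Depths are at most $p$, so $\tau$ is a cut exactly when $D_{\tau+i}\le i$ for $0\le i<p$. This event belongs to $\mathcal F_{\tau+p-1}$. Each $M_{\tau+i,i}$ is $\mathcal F_{\tau-1}$-measurable, so
$$\mathbb P(\tau\text{ is a cut}\mid\mathcal F_{\tau-1})=\prod_{i=0}^{p-1}\Big(1-\frac{M_{\tau+i,i}}{s_{\tau+i}}\Big)_+ .$$
Call $\tau$ *good* if $s_{\tau+i}\ge2M_{\tau+i,i}$ for all $0\le i<p$. Whether $\tau$ is good is determined by $\mathcal F_{\tau-1}$, and a good date is a cut with conditional probability at least $2^{-p}$.

If a burst starts at $\tau$, then for $t=\tau+i$ with $0\le i<p$,
$$s_t\ge|e_t|>2A\max_{1\le j\le p}|V_{t-j}|\ge2M_{t,i}.$$
So every date at which a burst starts is good.

If $\mathcal W_j$ contains no cut, then $\bar\tau_j\le T$. The grid $\tau_j,\tau_j+p,\dots$ then has at least $L$ good dates, and the first $L$ of them are not cuts. By successive conditioning, this has probability at most $(1-2^{-p})^L$. $\square$

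### Proof of Theorem 3.1

Let $\kappa_j^*$ be the first cut at or after $\tau_j$. These dates are functions of $D$. Each interval $[\kappa_{j-1}^*,\kappa_j^*)$ is a possibly empty union of segments. By Lemma S.A.1, the vector of sums $Z_j=S(\kappa_j^*)-S(\kappa_{j-1}^*)$ has a law invariant under coordinate sign changes. Its randomization $p$-value $\pi^*$ thus satisfies $\mathbb P(\pi^*\le\alpha)\le\alpha$.

If every window contains a cut, then $\kappa_j^*\in\mathcal W_j$ for all $j$, and so $\widehat\pi\ge\pi^*$. By Lemma S.B.1 this holds almost surely in case (i). In case (ii) it fails with probability at most $B(1-2^{-p})^L$. $\square$

### Proof of Theorem 3.2

Let $Z_i$ now be the sums over the segments. By Lemma S.B.1, each run is a union of segments. Within a run these sums have the same sign, so $\sum_iZ_i^2\le T\widehat J_T$.

By Lemma S.A.1, given $D$ and the $|Z_i|$, the signs of the $Z_i$ are independent and fair. The Rademacher tail bounds apply to $S/(\sum Z_i^2)^{1/2}$ and give the first claim. The same conditioning gives $v_T=\mathbb E\sum Z_i^2\le T\,\mathbb E\widehat J_T$. $\square$

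## S.C Proofs of the Results in Section 4

Write $v=v_T$, $\ell=\lceil(\log N)^2\rceil$ and $n=9\ell^2$. Let $Y_j$ be the sum of the $V_t$ over $[\tau_{j-1},\tau_j)$. The conditions of Theorem 4.1 are in force.

**Lemma S.C.1.** *We have $v\le CTm$,*
$$\sum_jY_j^2/v\overset{\mathbb P}\to1,\qquad \max_j|Y_j|/\sqrt v\overset{\mathbb P}\to0,\qquad \sum_tV_t/\sqrt v\Rightarrow N(0,1).$$

*Proof.* Davydov's inequality gives $|\mathrm{Cov}(V_s,V_t)|\le Ce^{-c|s-t|/m}$. A sum over any $k$ dates therefore has variance at most $Ckm$. Summing the covariances that cross a block boundary gives
$$\Big|\sum_j\mathbb EY_j^2-v\Big|\le CBm^2=o(v).$$

Put $b=T/B$, so that $b/m\to\infty$. For $s_1\le\dots\le s_4$ with largest consecutive gap $g$, Davydov's inequality across that gap yields
$$|\mathbb EV_{s_1}V_{s_2}V_{s_3}V_{s_4}|\le Ce^{-cg/m}+Ce^{-c(s_2-s_1+s_4-s_3)/m}.$$
Summing gives $\mathbb EY_j^4\le C(bm^3+b^2m^2)\le C(bm)^2$. Hence $\sum_j\mathbb EY_j^4\le Cv^2/B$, which proves the claim about the maximum.

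For $|j-k|\ge2$, the bound $\|Y_j^2\|_4\le Cb^2$ gives $|\mathrm{Cov}(Y_j^2,Y_k^2)|\le Cb^4e^{-c|j-k|b/m}$. For the other pairs we use the fourth-moment bound. Thus $\mathrm{Var}(\sum_jY_j^2)\le CB(bm)^2=o(v^2)$, and $\sum_jY_j^2/v\to1$ in probability.

Finally, delete the last $\ell m$ dates of each block. Both the variance of the deleted total and the sum of the variances of the deleted pieces are at most $CB\ell m^2=o(v)$. By the Volkonskii–Rozanov inequality, the characteristic function of the remaining sum differs from that for independent blocks by at most $CBe^{-c\ell}\to0$. The fourth-moment bound also holds for the shortened blocks, so Lyapunov's theorem applies. $\square$

**Lemma S.C.2.** *For each $t$ with $[t-\ell m,t+\ell m]\subset[1,T]$, let $H_t$ be an event determined by the $(V_s,U_s)$ in that neighborhood, with $\mathbb P(H_t)\ge c_1>0$. With probability tending to one, every interval of $nm$ dates contains the whole neighborhood of some $t$ for which $H_t$ occurs.*

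*Proof.* Consider only the dates $t=3\ell mi$ with $i\in\mathbb N$. Their neighborhoods are separated by $\ell m$, and each interval of $nm$ dates contains $\ell$ consecutive ones. The probability that $\ell$ given consecutive events all fail is at most $(1-c_1)^\ell+C\ell e^{-c\ell}$. There are at most $N$ such strings, and $N$ times this bound tends to zero. $\square$

**Lemma S.C.3.** *Put $w=nm$ for windows (a) and (c), and $w=nL$ for windows (b). If $\max_t|\mu_t|\to0$, then $\max_j(\bar\tau_j-\tau_j)\le w$ with probability tending to one. For windows (a), there is a $\delta_0>0$ such that this holds simultaneously for all mean paths with $\max_t|\mu_t|\le\delta_0$. On the same event, all runs are shorter than $nm$.*

*Proof.* **Windows (a).** Assumption 4.1(i) and Hölder's inequality bound $\mathbb EV_t^+=\mathbb EV_t^-$ away from zero. By Cauchy–Schwarz, for some $\delta_0>0$ both $\mathbb P(V_t>\delta_0)$ and $\mathbb P(V_t<-\delta_0)$ are bounded away from zero. By Lemma S.C.2, every interval of $nm$ dates contains errors of both kinds. It then contains a sign change of $y$ for every mean path in question.

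**Windows (b).** The bursts form a nonempty open cone in $\mathbb R^{2p}$. By the density condition, a burst of $y$ starts at any given date $\tau$ with $p<\tau\le T-p+1$ with probability bounded away from zero.

For each residue modulo $p$, let $H_t$ be the event that a burst starts at the date in $[t,t+p)$ with that residue. By Lemma S.C.2, every interval of $n$ dates contains a burst on each of the $p$ grids. Apply this to $L$ successive intervals.

**Windows (c).** With probability tending to one,
$$\max_t|y_t|\le T\qquad\text{and}\qquad\max_tU_t\le\exp(-T^{-2}).\tag{S.1}$$
Define $W'_{s,d}$ as $W_{s,d}$ with lags greater than $\ell$ omitted. Then $W'_{s,d}=0$ for $d\ge\ell$ and $\mathbb EW'_{s,d}\le C\theta^d$. On (S.1), for large $T$, we have $W_{s,d}-W'_{s,d}\le CT^2\theta^\ell\le T^{-2}$. Let
$$H_t=\big\{U_{t+d}\le\exp(-W'_{t+d,d}-T^{-2})\text{ for }0\le d<\ell\big\}.$$
By Jensen's inequality, $\mathbb P(H_t)\ge\exp(-C\sum_d\theta^d-1)$. On (S.1), the event $H_t$ implies that $t$ meets the condition in Step 2(c). Lemma S.C.2 completes the proof. $\square$

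### Proof of Theorem 4.1

The second statement in (4.1) follows from Lemma S.C.1. For the first, let $\nu_j$ be the sum of the $\mu_t$ over block $j$. By (2.1) and Lemma S.C.3, with probability tending to one,
$$\max_\kappa\Big|S(\varepsilon,\kappa)-\sum_j\varepsilon_jY_j\Big|\le\Big|\sum_j\varepsilon_j\nu_j\Big|+2\sum_{j<B}\ \sum_{\tau_j\le t<\tau_j+w,\ t\le T}(|V_t|+C).\tag{S.2}$$
The last term has expectation at most $CBw\le CBm(\log N)^5=o(\sqrt v)$.

Let $\mathbb P_\varepsilon$ denote probability over fair signs, given the data. Under $\mathbb P_\varepsilon$, the sum $\sum\varepsilon_j\nu_j$ has standard deviation $\nu=(\sum\nu_j^2)^{1/2}$. For local means, $\nu\le C\sqrt{v/B}$. For a constant mean $\delta$,
$$\nu\le2T|\delta|/\sqrt B\le2\Big(|S|+\Big|\sum_tV_t\Big|\Big)\Big/\sqrt B .$$
Put $x=|S|/\sqrt v$. In both cases $\nu=o_{\mathbb P}(1)(1+x)\sqrt v$, uniformly in $\delta$ in the second case.

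Fix $\gamma\in(0,1/2)$. By Chebyshev's inequality, with probability tending to one, the left side of (S.2) exceeds $\gamma(1+x)\sqrt v$ with $\mathbb P_\varepsilon$-probability at most $\gamma$. Writing $G(u)=\mathbb P_\varepsilon(|\sum\varepsilon_jY_j|\ge u\sqrt v)$, we obtain
$$G\big(x+\gamma(1+x)\big)-\gamma\le\widehat\pi\le G\big(x-\gamma(1+x)\big)+\gamma .$$
Lemma S.C.1 and the Berry–Esseen theorem give $\sup_u|G(u)-2\bar\Phi(u^+)|\to0$ in probability. As $\gamma\downarrow0$, the functions $\bar\Phi(\{x\pm\gamma(1+x)\}^+)$ converge to $\bar\Phi(x)$ uniformly in $x\ge0$. This proves the first statement in (4.1) and its uniform version.

Under local means, $\sum_t\mu_t/\sqrt v$ is bounded, so $|S|/\sqrt v$ has no limiting mass at $z$. The two tests therefore agree with probability tending to one. $\square$

### Verification of Example 4.1

The variance of $V_t$ is a convex combination of the variance of $V_{t-1}$ and $\sigma_t^2/(1-a_t^2)$. It therefore stays bounded and bounded away from zero.

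The covariance $\mathrm{Cov}(V_t,V_{t+k})=\mathrm{Var}(V_t)\prod_{r=t+1}^{t+k}a_r$ is nonnegative and at most $Ce^{-ck/m}$. It is bounded away from zero for $k$ up to a small multiple of $m$, which gives Assumption 4.1(iii). For a Gaussian Markov chain, the maximal correlation between past and future is the correlation of the two nearest variables. This gives Assumption 4.1(ii).

The sum $Q$ in Assumption 5.1(i) has mean at least $\sum_{r=t+1}^{t+m}\sigma_r^2\ge c$, and $\mathbb EQ^2\le3(\mathbb EQ)^2$. The Paley–Zygmund inequality gives Assumption 5.1(i), and a Gaussian union bound gives Assumption 5.1(ii). $\square$

## S.D Proofs of the Results in Section 5

Write $\Delta_r=V_r-V_{r-1}$ and $Q(s,t)=\sum_{r=s+1}^t\Delta_r^2$.

**Lemma S.D.1.** *Under $H_0$ and $\mathbf P_1^s$, rule (R3) holds with probability at most $2T(\sqrt T+1)e^{-\Lambda}$.*

*Proof.* By symmetry, it suffices to treat positive runs and double the bound. We use a one-sided form of the exponential inequality for conditionally symmetric variables (de la Peña, 1999).

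The function $h(x)=e^{x-x^2/2}$ is increasing on $(-\infty,0]$ and satisfies $h(x)+h(-x)\le2$. Hence $h(x)+h(x')\le2$ whenever $x+x'\le0$. It follows that $\mathbb Eh(X)\le1$ if $X$ is symmetric about a nonpositive number.

When $V_{r-1}>0$, the increment $\Delta_r=-(1-a_{r,1})V_{r-1}+e_r$ is conditionally symmetric about a nonpositive number. Fix $s\ge2$ and a positive integer $K\le\sqrt T+1$. Put $u=K|\Delta_s|$, which is almost surely positive, and for $r>s$ define
$$g_r=\frac{V_s+u-V_{r-1}}{8u^2}\,\mathbf 1\{V_{r-1}>0,\ |V_{r-1}-V_s|\le u\}\in\Big[0,\frac1{4u}\Big].$$
Then $E_t=\prod_{r=s+1}^th(g_r\Delta_r)$ is a nonnegative supermartingale starting at one.

Suppose $V$ stays positive and within $u$ of $V_s$ on $[s,t]$. Telescoping gives
$$\sum_{r=s+1}^t(V_s+u-V_{r-1})\Delta_r=\frac{Q(s,t)+u^2-(V_s+u-V_t)^2}{2}\ge\frac{Q(s,t)-3u^2}{2}.$$
Therefore $\log E_t\ge Q(s,t)/(32u^2)-3/16$. By Ville's inequality, with probability at least $1-e^{-\Lambda}$ there is no such $t$ for which
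$$Q(s,t)\ge(32\Lambda+6)u^2.\tag{S.3}$$

Now suppose (R3) holds on a positive interval $[s_0,t]$, on which $V$ has range $\rho>0$. Let $s$ be the first date in $(s_0,t]$ with $|\Delta_s|\ge\rho/\sqrt T$. Such a date exists, since otherwise $Q(s_0,t)\le\rho^2$. By its definition, $Q(s_0,s)\le2\rho^2$.

Take $K=\lceil\rho/|\Delta_s|\rceil\le\sqrt T+1$, so that $\rho\le u\le2\rho$. The path on $[s,t]$ stays within $u$ of $V_s$. Since $\Lambda\ge1$,
$$Q(s,t)\ge(160\Lambda-2)\rho^2\ge(40\Lambda-\tfrac12)u^2\ge(32\Lambda+6)u^2 .$$
Thus (S.3) holds for this pair $(s,K)$. A union bound over the pairs finishes the proof. $\square$

### Proof of Theorem 5.1

**Part (i).** Theorems 3.1 and 3.2 and Lemma S.D.1 bound the rejection probability by
$$\alpha-\eta+2e^{-\Lambda}+2T(\sqrt T+1)e^{-\Lambda}\le\alpha .$$
The coverage statement follows by inversion.

**Part (ii).** Mixing gives $\mathrm{Var}(\sum_tV_t^2)=O(T)$. Hence $T\widehat J_T\ge\sum_ty_t^2\ge cT$ with probability tending to one, for some $c>0$. Since $S^2=O_{\mathbb P}(T)$ and $\Lambda\to\infty$, the probability of (R2) tends to zero.

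By Lemma S.C.3, with probability tending to one all runs are shorter than $n$, and $n\le160\Lambda$ for large $T$. Each squared increment is at most the squared range, so (R3) then fails. Since $\eta\to0$, the claim follows from (4.1).

**Part (iii).** Write $R=R_T$. By Assumption 5.1 and Lemmas S.C.1 and S.C.2, the following hold with probability tending to one:

- $\max_t|V_t|\le R$;
- $|\sum_tV_t|\le\sqrt{Tm}\log T$;
- every interval $[s,t]$ of $nm$ dates has $Q(s,t)\ge c$.

None of these events involves $\mu$, and the rest of the argument is deterministic. Put
$$\lambda=nm\lceil641\Lambda R^2/c\rceil\le CmR^2(\log T)^8 .$$
Every interval of $\lambda$ dates has $Q>160\Lambda(2R)^2$. For large $T$, every step of $\mu$ has at least $\lambda$ dates.

Suppose (R3) fails. Within a step, $y$ has the same increments as $V$ and has range at most $2R$. So no run contains $\lambda$ dates from one step. This has two consequences.

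First, every step contains consecutive dates with $y_{t-1}y_t\le0$. This forces $|\mu_t|\le R$ on that step, so $|y_t|\le2R$ everywhere. Second, a run cannot contain a whole step. It therefore meets at most two steps and has fewer than $2\lambda$ dates.

By Cauchy–Schwarz, $T\widehat J_T\le2\lambda\sum_ty_t^2\le8\lambda TR^2$. Consequently, for large $T$,
$$2\Lambda T\widehat J_T\le CTmR^4(\log T)^{12}<\tfrac14TmR^4(\log T)^{14}\le S^2 .$$
Thus (R2) holds.

**Part (iv).** Put $\delta=\mu-\mu_0$. For large $T$, part (iii) applies to every constant mean with $|\delta|\ge\delta_0$, so all such $\mu_0$ are rejected with probability tending to one.

If $|\delta|\le\delta_0$ and $T|\bar y-\mu_0|>(z+\gamma)\sqrt v$, the uniform statement in Theorem 4.1 gives $\widehat\pi\le2\bar\Phi(z+\gamma)+o_{\mathbb P}(1)$. Since $2\bar\Phi(z+\gamma)<\alpha$ and $\eta\to0$, rule (R1) rejects all these $\mu_0$ simultaneously with probability tending to one. $\square$

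### Proof of Theorem 5.2

By scale invariance, outside a null set,
$$\varphi(y)=\psi(y_2/y_1,\dots,y_T/y_{T-1})$$
for a measurable $\psi$ with values in $[0,1]$. Fix $a=(a_2,\dots,a_T)\in\mathcal A^{T-1}$ and $\gamma>0$. With independent standard normal $Z_t$, let
$$V_1=Z_1,\qquad V_t=a_tV_{t-1}+\gamma|V_{t-1}|Z_t .$$
This process satisfies Assumption 2.1, and its vector of successive ratios has law $N(a,\gamma^2I)$.

The convolution of $\psi$ with the $N(0,\gamma^2I)$ density is therefore at most $\alpha$ on $\mathcal A^{T-1}$. As $\gamma\downarrow0$, it converges to $\psi$ almost everywhere. So $\psi\le\alpha$ almost everywhere on $\mathcal A^{T-1}$. The change of variables from $y$ to $y_1$ and the ratios preserves null sets, which proves the first claim.

The claim for $\mathcal A=\mathbb R$ is immediate. If $1\in\mathcal A$, all successive ratios of $\delta\mathbf 1+V$ lie in $\mathcal A$ with probability tending to one as $|\delta|\to\infty$. This proves the remaining claim. $\square$
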